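\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\flfr}[2]{\left\lfloor\frac{#1}{#2}\right\rfloor}
\newcommand{\clfr}[2]{\left\lceil\frac{#1}{#2}\right\rceil}
\DeclareMathOperator{\bal}{bal}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Primes deciding the WLP]{Primes deciding the weak Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cook and Nagel decided the weak Lefschetz property by a signed enumeration of lozenge tilings for those monomial almost complete intersections in three variables that correspond to punctured hexagons. We extend their criterion to all artinian monomial almost complete intersections in three variables, in every characteristic. The main tool is a Frobenius recursion for the splitting type of the syzygy bundle. It is purely numerical in characteristic two and for algebras of type two. When there is no hexagon, we also obtain a sharp linear bound on the characteristics in which the property fails.

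In characteristic zero we show that a vanishing enumeration forces divisibility relations among the parameters. As a consequence, the conjecture of Migliore, Mir\'o-Roig, and Nagel on the level ideals $(x^{\alpha+t},y^{\beta+t},z^{\gamma+t},x^\alpha y^\beta z^\gamma)$ holds for every prime $t$. Moreover, for each value of $\gamma-\alpha$, where $\alpha\le\beta\le\gamma$, only finitely many of these ideals with $t$ odd fail the property.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper grew out of two questions left open by Cook and Nagel~\cite{CN}. In which characteristics does a monomial almost complete intersection in three variables have the weak Lefschetz property? And when does the enumeration that governs characteristic zero vanish?

Let $R=K[x,y,z]$, where $K$ is an infinite field of characteristic $p\ge0$. A graded artinian quotient of $R$ has the \emph{weak Lefschetz property} if multiplication by some linear form has maximal rank in every degree. For $\lambda=(a,b,c,\alpha,\beta,\gamma)$ put
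\[
 I_\lambda=(x^a,y^b,z^c,x^\alpha y^\beta z^\gamma),\qquad |\lambda|=a+b+c+\alpha+\beta+\gamma .
\]
The main theorem of Cook and Nagel~\cite[Theorem~9.9]{CN} has two hypotheses: the syzygy bundle is semistable, and $d=|\lambda|/3$ is an integer. Under these hypotheses $\lambda$ describes a punctured hexagon, and the property fails exactly when the signed enumeration $\det N_\lambda$ of its lozenge tilings is zero in $K$; see also~\cite{CN3}. For all other parameters the property holds in characteristic zero~\cite{BK,MMN}. By~\cite[Proposition~7.9]{CN2}, it then holds once $p$ exceeds a bound that is exponential in $(a+b+c)^2$. For monomial complete intersections much more is known, since Han's syzygy gap theorem~\cite{Ha,Mo} describes all the bad characteristics (see also~\cite{BK2,LZ,Te}).

Our first result removes both hypotheses. We express the splitting type for $\lambda$ in characteristic $p$ through the splitting types of at most $27$ sextuples near $\lambda/p$. The enumeration $\det N_\lambda$ itself is needed in only one numerically described situation (Theorem~\ref{thm:recursion}). This gives a criterion for the weak Lefschetz property for all parameters and all primes (Theorem~\ref{thm:equiv}).

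Our second result concerns characteristic zero. The algebra is level when $a-\alpha=b-\beta=c-\gamma=t$, and Migliore, Mir\'o-Roig, and Nagel~\cite{MMN} conjectured a classification in this case (Conjecture~\ref{con:mmn}). For odd $t$ it predicts just two failures, both with $t=9$. The conjecture is known when $t$ and $\alpha+\beta+\gamma$ have the same parity, and when $\alpha=\beta=\gamma$ \cite[Section~7]{CN}. Booth and Vraciu~\cite{BV1,BV2} have recently proved some further boundary cases. They also showed, for each triple $(\alpha,\beta,\gamma)$ in a certain range, that only finitely many $t$ give a failure. We prove that, if $\alpha\le\beta\le\gamma$ have mean $n$ and the property fails for an odd $t$, then
\[
 t(t+2n)\quad\text{divides}\quad(\beta-\alpha-2)!\prod_{\alpha<j<\beta}\bigl(t^2-4(j-n)^2\bigr),
\]
and likewise with $(\beta,\gamma)$ in place of $(\alpha,\beta)$ (Corollary~\ref{cor:level}). This proves the conjecture for every prime $t$, with no condition on $\alpha$, $\beta$, or $\gamma$. It also bounds the odd failures in terms of $\gamma-\alpha$ alone (Corollary~\ref{cor:mmn}). We do not prove the full conjecture.

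The paper is organised as follows. In Section~\ref{sec:tools} we fix notation, recall the results we use, and introduce a derivation on the syzygy module. In Section~\ref{sec:frobenius} we prove the recursion and the criterion. We deduce that no enumeration is needed in characteristic two or in type two (Corollary~\ref{cor:numerical}), and that every prime divides almost all enumerations (Corollary~\ref{cor:divisors}). We also replace the exponential bound on $p$ by a sharp linear one (Proposition~\ref{pro:bound}).

In Section~\ref{sec:interpolation} we turn a vanishing enumeration into a pair of polynomials that solve an interpolation problem and a difference equation. In Section~\ref{sec:nonvanishing} we use this pair to show that $\det N_\lambda\ne0$ whenever $d$ is prime (Proposition~\ref{pro:prime}). We then prove the divisibility relation for a five-parameter family containing the level algebras (Theorem~\ref{thm:divisibility}).

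\section{Assembling the tools}\label{sec:tools}

\subsection{Parameters}
A \emph{sextuple} is a vector $\lambda=(a,b,c,\alpha,\beta,\gamma)\in\ZZ^6$ with $0\le\alpha\le a$, $0\le\beta\le b$, and $0\le\gamma\le c$. It is \emph{proper} if $\alpha<a$, $\beta<b$, $\gamma<c$, and at most one of $\alpha,\beta,\gamma$ is zero. The proper sextuples give the almost complete intersections; the others are needed for the recursion. Put
\begin{align*}
 u_0&=\min\{a+b,\ a+c,\ b+c,\ a+\beta+\gamma,\ \alpha+b+\gamma,\ \alpha+\beta+c\},\\
 v_0&=\max\{a,\ b,\ c,\ \alpha+\beta+\gamma\}.
\end{align*}
A proper sextuple is \emph{hexagonal} if $d=|\lambda|/3$ is an integer and $v_0\le d\le u_0$. These are the hypotheses of Cook and Nagel, who write $s+2$ for $d$; see the proof of~\cite[Proposition~3.3]{CN}. In this case the integers
\[
 A=d-a,\qquad B=d-b,\qquad C=d-c,\qquad M=d-\alpha-\beta-\gamma
\]
are non-negative, and $A+B+C=\alpha+\beta+\gamma=d-M$. The associated hexagon has sides $A,B+M,C,A+M,B,C+M$ and a triangular puncture of side $M$. We write $N_\lambda$ for the integer matrix of~\cite[Proposition~3.9]{CN}. Its determinant counts the lozenge tilings of this region with signs~\cite[Theorem~4.5]{CN}.

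Let $S=R/(x+y+z)=K[x,y]$, and let $J$ be the image of $I_\lambda$ in $S$. We use the following known results.

\begin{theorem}\label{thm:known}
Let $\lambda$ be proper.
\begin{enumerate}
\item[(i)] \cite[Proposition~2.2]{MMN} The algebra $R/I_\lambda$ has the weak Lefschetz property if and only if multiplication by $x+y+z$ has maximal rank in every degree.
\item[(ii)] \cite[Proposition~3.2 and Corollary~3.4]{CN} If $\lambda$ is not hexagonal and $p=0$, then $R/I_\lambda$ has the weak Lefschetz property.
\item[(iii)] \cite[Corollary~3.7 and Proposition~3.9]{CN} If $\lambda$ is hexagonal, then the weak Lefschetz property is equivalent to $[S/J]_{d-1}=0$, and also to $\det N_\lambda\ne0$ in $K$.
\end{enumerate}
\end{theorem}

Let $m_1,\dots,m_4\in S$ be $x^a$, $y^b$, $z^c$, and $x^\alpha y^\beta z^\gamma$. Their syzygy module is
\[
 E(\lambda)=\{(f_1,\dots,f_4)\in S^4 : f_1+\dots+f_4=0\text{ and }m_i\mid f_i\text{ for all }i\}.
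\]
Since $S/J$ has finite length, $E(\lambda)$ is free of rank three, and the degrees $e_1\le e_2\le e_3$ of a homogeneous basis add up to $|\lambda|$. The triple $\sigma_p(\lambda)=(e_1,e_2,e_3)$ depends only on $\lambda$ and $p$. It is the \emph{splitting type} of the syzygy bundle on a general line. We write $e_i(\lambda)$ when several sextuples are involved.

\subsection{Balancing}
For integers $m,u,v$, let $\bal(m;u,v)$ be the triple with sum $m$ whose first and last entries are
\[
 \min\left\{u,\ \flfr m3,\ \flfr{m-v}2\right\}
 \quad\text{and}\quad
 \max\left\{v,\ \clfr m3,\ \clfr{m-u}2\right\}.
\]
If $m=3d$ and $v\le d\le u$, then this triple is $(d,d,d)$.

\begin{lemma}\label{lem:balance}
Let $e_1\le e_2\le e_3$ be integers with sum $m$ such that $e_1\le u$ and $e_3\ge v$.
\begin{enumerate}
\item[(i)] The first entry of $\bal(m;u,v)$ is at least $e_1$, and the last is at most $e_3$.
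\item[(ii)] Suppose that $e_2-e_1\ge2$ implies $e_1=u$, and that $e_3-e_2\ge2$ implies $e_3=v$. Then either $(e_1,e_2,e_3)=\bal(m;u,v)$, or $(e_1,e_2,e_3)=(d-1,d,d+1)$ with $v\le d\le u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Negating all the integers exchanges the first and last entries, so we treat only the first. Part (i) follows from $3e_1\le m$ and $2e_1\le m-e_3\le m-v$.

For (ii), if $e_2-e_1\ge2$, then $e_1=u$. If $e_2-e_1\le1$ and $e_3-e_2\ge2$, then $e_1=\lfloor(m-v)/2\rfloor$. If $e_3-e_1\le1$, then $e_1=\lfloor m/3\rfloor$. The only remaining triple is $(d-1,d,d+1)$, and it equals $\bal(3d;u,v)$ if $u=d-1$ or $v=d+1$.
\end{proof}

\subsection{A derivation}
Until the end of Section~\ref{sec:frobenius} we may, and do, assume that $K$ is algebraically closed. Let $\cV\subset K^4$ be the space of vectors with sum zero. Each of
\[
 (f_1,f_4,f_2),\qquad(f_2,f_4,f_3),\qquad(f_3,f_4,f_1)
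\]
is a coordinate system on $\cV$; we attach them to $x$, $y$, and $z$, respectively. Then $E=E(\lambda)$ consists of the elements of $\cV\otimes S[1/xyz]$ whose coordinates vanish along $x$, $y$, and $z$ to orders at least
\begin{equation}\label{eq:orders}
 (a,\alpha,0),\qquad(b,\beta,0),\qquad(c,\gamma,0),
\end{equation}
respectively. Localising at the primes of height one shows that $E^*=\operatorname{Hom}_S(E,S)$ has the same description inside $\cV^*\otimes S[1/xyz]$, with the dual coordinates and the negatives of the bounds~\eqref{eq:orders}. Its generators have degrees $-e_3\le-e_2\le-e_1$.

The derivation $\partial=xy(\partial_x-\partial_y)$ of $S$ raises degrees by one, and
\[
 \partial x=xy,\qquad\partial y=-xy,\qquad\partial z=0.
\]
Thus it does not lower orders along $x$, $y$, or $z$, and it acts coordinatewise on $E$ and on $E^*$. Call a non-zero homogeneous element $f$ of either module \emph{flat} if $\partial f$ is a multiple of $f$ over the fraction field of $S$. Call it \emph{constant} if it is a multiple of a vector in $\cV$ or $\cV^*$. Constant elements are flat.

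The next lemma is the familiar mechanism behind the Grauert--M\"ulich theorem and Cartier descent. For syzygy modules of rank two, differentiation was used for the same purpose by Monsky~\cite{Mo}.

\begin{lemma}\label{lem:flat}
If $e_2-e_1\ge2$, then a generator of least degree of $E$ is flat. If $e_3-e_2\ge2$, then a generator of least degree of $E^*$ is flat.

If $p=0$, then every flat element is constant. If $p>0$, then a non-zero homogeneous element is flat exactly when it has the form $gF^p$, where $g\in S[1/xyz]$, the coordinates of $F$ are coprime forms of one degree, and the power is taken coordinatewise.
\end{lemma}
\begin{proof}
Under either of the first two hypotheses, every element of degree $\deg f+1$ is a multiple of the lowest generator $f$. This applies to $\partial f$.

An element is flat exactly when $\partial$ kills the ratios of its coordinates. These ratios lie in $K(x/y)$, and $\partial(x/y)\ne0$. So the condition says that they are constants if $p=0$, and $p$-th powers if $p>0$.
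\end{proof}

\section{Splitting type in every characteristic}\label{sec:frobenius}

\subsection{The expected splitting type}
We begin with the constant elements.

\begin{lemma}\label{lem:constant}
In any characteristic, the least degree of a constant element is $u_0$ in $E$ and $-v_0$ in $E^*$.
\end{lemma}
\begin{proof}
A non-zero vector in $\cV$ has at least two non-zero entries, and any two positions can be its support. So the least degree in $E$ is the least degree of a least common multiple of two of the $m_i$. This is $u_0$.

The functional $f\mapsto f_i/m_i$ is a constant element of $E^*$ of degree $-\deg m_i$. Conversely, let $g\Phi\in E^*$ be constant, where $\Phi(f)=\sum\Phi_if_i$ with $\Phi_i\in K$. On $\cV$ we have
\[
 \Phi(f)=(\Phi_1-\Phi_3)f_1+(\Phi_4-\Phi_3)f_4+(\Phi_2-\Phi_3)f_2 .
\]
Hence the pole of $g$ along $x$ has order at most $a$. It has order at most $\alpha$ if $\Phi_4\ne\Phi_3$, and there is no pole if $\Phi_2\ne\Phi_3$. Similar statements hold along $y$ and $z$. If $\Phi_1=\Phi_2=\Phi_3$, then $\Phi_4$ differs from them, and $\deg g\ge-(\alpha+\beta+\gamma)$. Otherwise $g$ has a pole along at most one of $x,y,z$, and $\deg g\ge-\max\{a,b,c\}$.
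\end{proof}

We call
\[
 \bar\sigma(\lambda)=(\bar e_1,\bar e_2,\bar e_3)=\bal(|\lambda|;u_0,v_0)
\]
the \emph{expected splitting type}. By Lemmas~\ref{lem:balance}, \ref{lem:flat}, and~\ref{lem:constant}, it equals $\sigma_0(\lambda)$, except possibly when $|\lambda|=3d$ and $v_0\le d\le u_0$. In the latter case it is $(d,d,d)$. In particular, $\bar e_1\le\bar e_2\le\bar e_3$.

\begin{proposition}\label{pro:expected}
Let $\lambda$ be proper. Then $R/I_\lambda$ has the weak Lefschetz property if and only if $\sigma_p(\lambda)=\bar\sigma(\lambda)$.
\end{proposition}
\begin{proof}
Suppose that $\lambda$ is hexagonal. In degree $d-1$, the source and target of the map $\bigoplus S(-\deg m_i)\to S$ both have dimension $A+B+C+M=d$. So $[S/J]_{d-1}=0$ if and only if $[E]_{d-1}=0$, that is, $\sigma_p(\lambda)=(d,d,d)$. Now apply Theorem~\ref{thm:known}(iii).

Suppose that $\lambda$ is not hexagonal. The Hilbert function $h$ of $R/I_\lambda$ does not depend on $p$. The property holds if and only if $\dim[S/J]_j=\max\{0,h(j)-h(j-1)\}$ for all $j$, and this is the case for $p=0$. The Hilbert function of $S/J$ and the splitting type determine each other. So the property is equivalent to $\sigma_p(\lambda)=\sigma_0(\lambda)=\bar\sigma(\lambda)$.
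\end{proof}

\subsection{Frobenius descent}
For the rest of this section let $p>0$. For $\iota=(i,j,k)\in\{0,\dots,p-1\}^3$, put $|\iota|=i+j+k$ and
\[
 \lambda_\iota=\left(\flfr{a+i}p,\flfr{b+j}p,\flfr{c+k}p,\flfr{\alpha+i}p,\flfr{\beta+j}p,\flfr{\gamma+k}p\right).
\]
With all splitting types taken in characteristic $p$, define
\[
 u_p=\min_\iota\bigl\{p\,e_1(\lambda_\iota)+3(p-1)-|\iota|\bigr\},\qquad
 v_p=\max_\iota\bigl\{p\,e_3(\lambda_\iota)-|\iota|\bigr\}.
\]

\begin{lemma}\label{lem:descent}
The least degree of a flat element is $u_p$ in $E$ and $-v_p$ in $E^*$. In particular, $e_1\le u_p\le u_0$ and $e_3\ge v_p\ge v_0$.
\end{lemma}
\begin{proof}
Let $gF^p$ be a flat element of least degree in either module. Then $g$ has no prime factor other than $x,y,z$, since we could divide by it. Moving $p$-th powers into $F$, we write the element as $x^iy^jz^kF^p$, where $0\le i,j,k<p$ and $F$ has coordinates in $S[1/xyz]$. Conversely, every non-zero homogeneous element of this form is flat.

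A coordinate of $x^iy^jz^kF^p$ has order at least $m$ along $x$ if and only if the same coordinate of $F$ has order at least $\lceil(m-i)/p\rceil$. We have
\[
 \clfr{m-i}p=\flfr{m+(p-1-i)}p\qquad\text{and}\qquad\clfr{-m-i}p=-\flfr{m+i}p .
\]
Apply these identities for $m=a,\alpha,0$, and argue likewise along $y$ and $z$. They show that $x^{p-1-i}y^{p-1-j}z^{p-1-k}F^p$ lies in $E(\lambda)$ if and only if $F\in E(\lambda_\iota)$, and that $x^iy^jz^kF^p$ lies in $E(\lambda)^*$ if and only if $F\in E(\lambda_\iota)^*$. Minimising the degrees gives the first claim. The second follows from Lemma~\ref{lem:constant}.
\end{proof}

\begin{theorem}\label{thm:recursion}
For every sextuple $\lambda$ and every prime $p$,
\[
 \sigma_p(\lambda)=\bal(|\lambda|;u_p,v_p),
\]
unless all of the following conditions hold:
\begin{enumerate}
\item[(i)] $|\lambda|=3d$ for an integer $d$, and $v_p\le d\le u_p$;
\item[(ii)] $p$ does not divide $abc\,\alpha\beta\gamma\,(a-\alpha)(b-\beta)(c-\gamma)$; and
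\item[(iii)] $p$ divides $\det N_\lambda$.
\end{enumerate}
If they all hold, then $\sigma_p(\lambda)=(d-1,d,d+1)$.
\end{theorem}
\begin{proof}
Conditions (i) and (ii) make $\lambda$ hexagonal, so (iii) is meaningful. By Lemmas~\ref{lem:balance}, \ref{lem:flat}, and~\ref{lem:descent}, the formula can fail only if (i) holds and $\sigma_p(\lambda)=(d-1,d,d+1)$. If (i) and (ii) hold, then this happens exactly when (iii) holds, by Proposition~\ref{pro:expected} and Theorem~\ref{thm:known}(iii). It remains to derive (ii) from (i) and $\sigma_p(\lambda)=(d-1,d,d+1)$.

Let $f,f',f''$ be a basis of $E$ in degrees $d-1,d,d+1$, and let $\phi$ be the element of the dual basis corresponding to $f''$. By (i), neither $f$ nor $\phi$ is flat. For degree reasons there are $c_1,c_2\in K$ with
\[
 \partial f\in c_1f'+Sf,\qquad\partial f'\in c_2f''+Sf+Sf'.
\]
Here $c_1\ne0$, as $f$ is not flat. If $c_2=0$, then $\partial\phi$ would vanish on $f$ and $f'$, and $\phi$ would be flat. Hence $c_2\ne0$, and $f,\partial f,\partial^2f$ is a basis of $E$.

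Since $\partial S\subset xS$, the derivation induces a linear endomorphism of $E\otimes_SK(y)$, where $K(y)$ is the residue field of the prime $(x)$. We have just seen that this endomorphism has a cyclic vector. By~\eqref{eq:orders}, it is diagonalisable with eigenvalues $ay$, $\alpha y$, and $0$. The eigenvalues are therefore distinct, that is, $p\nmid a\alpha(a-\alpha)$. Permuting the variables gives (ii).
\end{proof}

\begin{remark}\label{rem:base}
The recursion terminates. If the largest entry of $\lambda$ is at least $2$, then each $\lambda_\iota$ has a smaller largest entry. Suppose that all entries are at most $1$. If some $m_i$ equals $1$, then the splitting type consists of the degrees of the other three. Otherwise $J=(x,y)$, and the splitting type consists of $1$, $2$, and $\alpha+\beta+\gamma$.

The sextuples reached after $m$ steps are given by the formula for $\lambda_\iota$ with $p^m$ in place of $p$. Each of the three pairs of entries takes at most three values. So at most $27$ sextuples occur at each of the $O(\log|\lambda|)$ levels.
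\end{remark}

We can now extend the criterion of Cook and Nagel to all parameters.

\begin{theorem}\label{thm:equiv}
Let $\lambda$ be any proper sextuple, and let $K$ have characteristic $p>0$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $R/I_\lambda$ has the weak Lefschetz property;
\item[(ii)] the splitting type is $(\bar e_1,\bar e_2,\bar e_3)$; and
\item[(iii)] for every $\iota\in\{0,\dots,p-1\}^3$,
\begin{equation}\label{eq:criterion}
 p\,e_3(\lambda_\iota)-\bar e_3\ \le\ |\iota|\ \le\ p\,e_1(\lambda_\iota)+3(p-1)-\bar e_1,
\end{equation}
and, if $\lambda$ is hexagonal and $p\nmid abc\,\alpha\beta\gamma\,(a-\alpha)(b-\beta)(c-\gamma)$, then $p\nmid\det N_\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (i) and (ii) are equivalent by Proposition~\ref{pro:expected}. The inequalities~\eqref{eq:criterion} say that $u_p\ge\bar e_1$ and $v_p\le\bar e_3$. So (i) and (ii) imply (iii), by Lemma~\ref{lem:descent} and Theorem~\ref{thm:known}(iii).

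Assume (iii). By Lemma~\ref{lem:balance}(i), the first entry of $\bal(|\lambda|;u_p,v_p)$ is at least $\bar e_1$, and the last is at most $\bar e_3$. The opposite inequalities follow from $u_p\le u_0$ and $v_p\ge v_0$. The last clause of (iii) excludes the exception in Theorem~\ref{thm:recursion}, so (ii) holds.
\end{proof}

Thus the enumerations also control the algebras that have no hexagon of their own.

\begin{example}
For $\mu=(4,6,6,1,1,3)$ we have $\det N_\mu=11$ \cite[Example~8.1]{CN}, so $e_1(\mu)\le6$ in characteristic $11$. The sextuple $\lambda=(45,66,66,11,11,33)$ is not hexagonal, and $\bar\sigma(\lambda)=(77,77,78)$. For $\iota=(9,10,10)$ we get $\lambda_\iota=\mu$, whence $u_{11}\le67$. So $R/I_\lambda$ fails the weak Lefschetz property in characteristic $11$.
\end{example}

\subsection{Small and large primes}
In two situations no determinant is needed at any level of the recursion.

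\begin{corollary}\label{cor:numerical}
Suppose that $p=2$ or $\alpha\beta\gamma=0$. Then the formula $\sigma_p(\lambda)=\bal(|\lambda|;u_p,v_p)$ holds for $\lambda$ and for all sextuples reached from it. If $\lambda$ is proper, then the weak Lefschetz property is equivalent to~\eqref{eq:criterion}.

In particular, a punctured hexagon has an odd number of lozenge tilings if and only if~\eqref{eq:criterion} holds for $p=2$.
\end{corollary}
\begin{proof}
The product $a\alpha(a-\alpha)$ is even, and a zero entry of $\lambda$ remains zero in $\lambda_\iota$. So condition (ii) of Theorem~\ref{thm:recursion} never holds. For the last claim, signs do not matter modulo $2$.
\end{proof}

The descent also gives an easily checked source of prime divisors.

\begin{corollary}\label{cor:divisors}
Let $\lambda$ be hexagonal, let $q$ be a power of $p$, and put $\mu=\lfloor\lambda/q\rfloor$ entrywise. If $q\lceil|\mu|/3\rceil>d$, then $p$ divides $\det N_\lambda$. Consequently, among the hexagonal sextuples with entries at most $X$, the proportion with $p\mid\det N_\lambda$ tends to one as $X\to\infty$.
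\end{corollary}
\begin{proof}
Iterating Lemma~\ref{lem:descent} with $\iota=0$ gives $e_3(\lambda)\ge q\,e_3(\mu)\ge q\lceil|\mu|/3\rceil$. This proves the first claim.

Write the entries of a vector $\lambda\in\{0,\dots,p^{4m}-1\}^6$ in base $p$, and split the digit positions into $m$ blocks of four. Let $q$ be the largest place value of a block. Whatever the higher digits are, the block can be filled so that $|\mu|\equiv1\pmod3$ and its three lower positions contain only zeros. Then $|\lambda|<q|\mu|+q<3q\lceil|\mu|/3\rceil$. So the proportion of vectors satisfying this inequality for no $q$ is at most $(1-p^{-24})^m$. The hexagonal sextuples have positive density, and the second claim follows.
\end{proof}

For large primes, only the enumeration can cause a failure.

\begin{proposition}\label{pro:bound}
Let $\lambda$ be proper, and suppose that $p\ge\bar e_2$. Then $\sigma_p(\lambda)=\bar\sigma(\lambda)$, unless $\lambda$ is hexagonal and $\sigma_p(\lambda)=(d-1,d,d+1)$. In particular, if $\lambda$ is not hexagonal, then $R/I_\lambda$ has the weak Lefschetz property whenever $p\ge\bar e_2$.
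\end{proposition}
\begin{proof}
Assume $\sigma_p(\lambda)\ne\bar\sigma(\lambda)$. It suffices to verify the hypotheses of Lemma~\ref{lem:balance}(ii) for $u_0$ and $v_0$. By part (i) of that lemma, $e_1\le\bar e_1$ and $e_3\ge\bar e_3$. Hence either $e_1<\bar e_1$, or $e_1=\bar e_1$ and $e_2<\bar e_2\le p$. In both cases $e_1<p$. Let $f,f',f''$ be a basis of $E$ in degrees $e_1,e_2,e_3$.

If $e_2-e_1\ge2$, then $f=gF^p$ as in Lemma~\ref{lem:flat}, and $g$ is a polynomial. As $\deg f<p$, the element $f$ is constant. So $e_1=u_0$.

If $e_3-e_2\ge2$, then the functional $\phi$ dual to $f''$ is flat. So it is proportional to some $\sum_l\Phi_l\,x^{pl}y^{p(m-l)}$ with $\Phi_l\in\cV^*$. Comparing exponents of $x$ shows that every element of $\ker\phi$ of degree less than $p$ is killed by each $\Phi_l$. Suppose that $\phi$ is not constant. Then two of the $\Phi_l$ are independent, so all these elements are multiples of one vector of $\cV$. In particular, $f$ is constant, and $u_0\le e_1\le\bar e_1\le u_0$. Then $e_2<p$, so $f'$ is proportional to $f$, which is absurd. Hence $\phi$ is constant, and $e_3=v_0$.
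\end{proof}

\begin{example}
The bound cannot be lowered to $\bar e_2-1$. For any odd prime $p$, the sextuple $(p,p,p,2,1,1)$ has expected splitting type $(p+1,p+1,p+2)$. In characteristic $p$ it has the syzygy $(x^p,y^p,z^p,0)$ of degree $p$, so the weak Lefschetz property fails.
\end{example}

\section{Interlude on interpolation}\label{sec:interpolation}

From now on $K=\QQ$. Throughout this section $\lambda$ is hexagonal and $\det N_\lambda=0$. Define three intervals of integers $L_i=[r_i,s_i]$ by
\[
 L_1=[1-M+\alpha-B,\ C],\quad L_2=[1-M,\ A+C-\beta],\quad L_3=[1-M+C-\beta,\ \alpha].
\]
They have $a-\alpha$, $b-\beta$, and $c-\gamma$ elements, respectively. More generally,
\begin{equation}\label{eq:square}
 (s_j-r_i+1-M)_{i,j}=
 \begin{pmatrix}\beta+\gamma-A&\gamma&B\\ C&\alpha+\gamma-B&\alpha\\ \beta&A&\alpha+\beta-C\end{pmatrix}.
\end{equation}
All nine entries lie between $0$ and $d-M$. So $L=L_1\cap L_2\cap L_3$ has at least $M$ elements, and each $L_i$ has at most $d$.

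Let $\nu(j)$ be the number of intervals containing the integer $j$. For an indeterminate $k$, put
\[
 \Omega_i=\prod_{j\in L_i}(k-j),\qquad\Omega=\Omega_1\Omega_2\Omega_3,\qquad U=\prod_{i=1}^3(k-r_i),\qquad V=\prod_{i=1}^3(k-s_i).
\]
Then $\deg\Omega=d+2M$. For $j\in L$ define
\[
 w(j)=\frac1{\Omega_1'(j)\Omega_2'(j)\Omega_3'(j)}=\frac{(-1)^{s_1+s_2+s_3-j}}{\prod_{i=1}^3(j-r_i)!\,(s_i-j)!}.
\]
We write $k^{\underline m}=k(k-1)\cdots(k-m+1)$.

The next lemma says that a Hankel determinant of the weight $w$ vanishes. Closely related expressions for the enumerations, as discrete Selberg sums, appear in the work of Ciucu, Eisenk\"olbl, Krattenthaler, and Zare~\cite{CEKZ} and of Rosengren~\cite{Ro}.

\begin{lemma}\label{lem:hankel}
We have $M\ge1$, and there is a non-zero $P\in\ZZ[k]$ of degree less than $M$ such that $\sum_{j\in L}w(j)P(j)j^m=0$ for $0\le m<M$.
\end{lemma}
\begin{proof}
Let $x,y,z$ act on $\QQ[X,Y,Z]$ as the partial derivatives. By Theorem~\ref{thm:known}(iii) and duality, some form $F\ne0$ of degree $d-1$ is killed by $x+y+z$ and by $I_\lambda$. The first condition makes $F$ a binary form in $Y-Z$ and $Z-X$. Its degree in $X$ is less than $a=d-A$, so it is divisible by $(Y-Z)^A$. Likewise, it is divisible by $(Z-X)^B$ and $(X-Y)^C$. Hence $M\ge1$, and $F$ is a linear combination of the forms
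\[
 F_i=(Y-Z)^{A+i}(Z-X)^{B+M-1-i}(X-Y)^C,\qquad0\le i<M.
\]

Let $0\le m<M$. Up to a sign independent of $i$ and $m$, the coefficient of $X^{\alpha+m}Y^{\beta+M-1-m}Z^\gamma$ in $F_i$ is
\[
 \sum_j(-1)^{i+m+j}\binom C{j+m}\binom{B+M-1-i}{s_3-j}\binom{A+i}{j-r_3}.
\]
Here $j+m$ is the exponent of $X$ taken from $(X-Y)^C$. Up to another such sign, this equals
\[
 (-1)^{i+m}\,C!\,(B+M-1-i)!\,(A+i)!\ \sum_{j\in L}w(j)G_i(j)H_m(j),
\]
where
\[
 G_i=(k-r_1)^{\underline i}\,(s_2-k)^{\underline{M-1-i}},\qquad H_m=(s_1-k)^{\underline m}\,(k-r_2)^{\underline{M-1-m}}.
\]
Since $s_2-r_1\ge M-1$, evaluating the $G_i$ at $r_1,\dots,r_1+M-1$ gives a triangular matrix with non-zero diagonal. So the $G_i$ form a basis of the polynomials of degree less than $M$. The same holds for the $H_m$.

As $x^\alpha y^\beta z^\gamma$ kills $F$, these $M$ coefficients of $F$ all vanish. The corresponding combination of the $G_i$, with denominators cleared, is the required polynomial.
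\end{proof}

We choose $P$ with coprime coefficients and put
\[
 Q=\Omega\sum_{j\in L}\frac{w(j)P(j)}{k-j}\in\QQ[k].
\]
By Lemma~\ref{lem:hankel}, the sum is $O(k^{-M-1})$ at infinity. So $\deg Q\le d+M-1$. Moreover,
\begin{equation}\label{eq:jets}
 Q\equiv(k-j)^2P\pmod{(k-j)^{\nu(j)}}\qquad\text{for every }j\in\ZZ .
\end{equation}
Indeed, both sides are congruent to zero if $\nu(j)\le2$, and to $(k-j)^2P(j)$ if $\nu(j)=3$. The useful feature of~\eqref{eq:jets} is that the jet $(k-j)^2$ is the same at every integer and is unchanged by reflection.

Let $P_0$ be the coefficient of $k^{M-1}$ in $P$, let $Q_0$ be the coefficient of $k^{d+M-1}$ in $Q$, and put
\[
 \kappa=dP_0Q_0,\qquad\langle k,l\rangle=P(k)Q(l)-Q(k)P(l).
\]
We now derive a difference equation, by the classical method of Laguerre for orthogonal polynomials.

\begin{lemma}\label{lem:bracket}
With this notation, the following hold.
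\begin{enumerate}
\item[(i)] For integers $e$ and $j$, the polynomial $\langle k,e\pm k\rangle$ vanishes at $k=j$ to order at least $\min\{\nu(j),\nu(e\pm j)\}$.
\item[(ii)] We have $\langle k,k+1\rangle=\kappa\,\Omega/V$ and $\kappa\ne0$.
\item[(iii)] For each $m\ge0$ there is a polynomial $T_m\in\ZZ[k]$ such that
\[
 \langle k,k+m\rangle=\frac{\kappa\,\Omega(k)\,T_m(k)}{V(k)V(k+1)\cdots V(k+m-1)}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), put $k=j+\varepsilon$ and $l=e\pm k$. By~\eqref{eq:jets}, both terms of $\langle k,l\rangle$ are congruent to $\varepsilon^2P(k)P(l)$ modulo the stated power of $\varepsilon$.

By (i), the polynomial $\langle k,k+1\rangle$ is divisible by $\Omega/V$, which is monic of degree $d+2M-3$. On the other hand, $\langle k,k+1\rangle$ has at most this degree, and its coefficient in this degree is $dP_0Q_0$. This gives the formula in (ii). If $\kappa=0$, then the rational function $Q/P$ has period one, and so it is constant. But $P(j)\ne0$ for some $j\in L$, and there $Q/P$ has a zero of order exactly two. Hence $\kappa\ne0$.

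For (iii), note that $\langle k-1,k\rangle=\kappa\,\Omega/U$. By (i), the quotient
\[
 W=\frac{UV\,\langle k-1,k+1\rangle}{\kappa\,\Omega}
\]
is a polynomial. Both $\psi=P$ and $\psi=Q$ satisfy the identity
\[
 \langle k-1,k\rangle\psi(k+1)+\langle k,k+1\rangle\psi(k-1)=\langle k-1,k+1\rangle\psi(k),
\]
which becomes
\[
 V(k)\psi(k+1)+U(k)\psi(k-1)=W(k)\psi(k).
\]
Taking $\psi=P$, Gauss's lemma gives $W\in\ZZ[k]$. The bracket satisfies the same recurrence in its second variable. So (iii) holds with $T_0=0$, $T_1=1$, and
\[
 T_{m+1}=W(k+m)\,T_m-U(k+m)V(k+m-1)\,T_{m-1}.\qedhere
\]
\end{proof}

\section{Non-vanishing enumerations}\label{sec:nonvanishing}

\subsection{Prime degree}
Our first application needs no relation among the parameters. For $M=1$ the sum in Lemma~\ref{lem:hankel} is a multiple of a Wigner $3j$-symbol. In that case the statement is a known observation about the zeros of these symbols; see~\cite{RVSR}.

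\begin{proposition}\label{pro:prime}
If $\lambda$ is hexagonal and $d$ is prime, then $\det N_\lambda\ne0$. Thus $R/I_\lambda$ has the weak Lefschetz property in characteristic zero whenever $\lambda$ is proper and $|\lambda|$ is three times a prime.
\end{proposition}
\begin{proof}
Suppose that $\det N_\lambda=0$ and that $d=p$ is prime. Each $L_i$ has at most $p$ elements, so the $w(j)$ and $Q$ are $p$-integral. Denote reduction modulo $p$ by a bar. Then $\bar P\ne0$ and $\bar\kappa=0$. By Lemma~\ref{lem:bracket}(ii), the quotient $\bar Q/\bar P$ has period one, so it is a rational function of $k^p-k$. As $\deg\bar P<p$ and $\deg\bar Q<2p$, it has the form $c_0+c_1(k^p-k)$. Hence it is zero or has only simple zeros.

However, $L$ contains $M$ distinct residues, so $\bar P(j)\ne0$ for some $j\in L$. By~\eqref{eq:jets}, the quotient has a zero of order exactly two there. This is a contradiction. The last claim follows from Theorem~\ref{thm:known}.
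\end{proof}

\subsection{Reflecting the intervals}
If two of the intervals have the same length, then a reflection exchanges them. Comparing $Q/P$ with its mirror image leaves a polynomial of small degree, which we evaluate in two ways.

\begin{theorem}\label{thm:divisibility}
Let $\lambda$ be hexagonal with $a-\alpha=c-\gamma$, and suppose that $t=b-\beta$ is odd. Put $\delta=|\alpha-\gamma|$. If $\det N_\lambda=0$, then $\delta\ge2$ and
\[
 t\,d\quad\text{divides}\quad(\delta-2)!\ \prod_{h=0}^{\delta-2}(\beta+M+\delta-2-2h)(B+M+\delta-2-2h).
\]
\end{theorem}
\begin{proof}
Exchanging $x$ and $z$ if necessary, assume that $\alpha\ge\gamma$. Since $d+2M=\deg\Omega=t+2(a-\alpha)$, the integer $d$ is odd. The definition of the intervals gives
\[
 r_1+s_3=r_3+s_1=r_2+s_2+\delta .
\]
Translate $k$ by an integer so that $L_2=[0,t-1]$, and put $e=t-1+\delta$. The reflection $k\mapsto e-k$ then exchanges $L_1$ and $L_3$, and it carries $L_2$ onto $[\delta,t-1+\delta]$. By~\eqref{eq:square}, we have $s_1-r_3+1=\beta+M$ and $s_3-r_1+1=B+M$. Hence
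\begin{equation}\label{eq:ends}
 2s_1-t=\beta+M+\delta-2,\qquad 2s_3-t=B+M+\delta-2 .
\end{equation}

\smallskip\noindent\emph{Step 1: the leading coefficient.}
By Lemma~\ref{lem:bracket}(i), the polynomial $\langle k,e-k\rangle$ vanishes at an integer $j$ to order at least $\nu(j)-1$ if $0\le j<\delta$, and to order at least $\nu(j)$ otherwise. So
\[
 D(k)=\frac{k^{\underline\delta}\,\langle k,e-k\rangle}{\kappa\,\Omega(k)}
\]
is a polynomial. Because $d$ is odd, the two terms of $\langle k,e-k\rangle$ do not cancel in degree $d+2M-2$; the coefficient there is $\pm2P_0Q_0$. Thus $D$ has degree exactly $\delta-2$ and leading coefficient $\pm2/d$. In particular, $\delta\ge2$. Taking a finite difference of order $\delta-2$, we obtain
\begin{equation}\label{eq:difference}
 \pm\frac{2(\delta-2)!}{d}=\sum_{i=0}^{\delta-2}(-1)^i\binom{\delta-2}i\,D\!\left(\frac t2+i\right).
\end{equation}

Further, each of $\Omega_1\Omega_3$, $\Omega_2/k^{\underline\delta}=k^{\underline t}/k^{\underline\delta}$, and $\langle k,e-k\rangle$ is preserved up to sign by the reflection. So $D(e-k)=\pm D(k)$.

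\smallskip\noindent\emph{Step 2: the values at half-integers.}
Let $\Pi$ be the product over $h$ in the statement. We claim that
\begin{equation}\label{eq:claim}
 \Pi\cdot D(t/2+i)\in t\,\ZZ[1/2]\qquad\text{for }0\le i\le\delta-1 .
\end{equation}
Put $j=\delta-1-i$, so that the reflection sends $t/2+i$ to $t/2+j$. As $t$ is odd, neither $\Omega$ nor $V$ vanishes on $t/2+\ZZ$. If $i=j$, then $D(t/2+i)=0$. By the symmetry of $D$, we may therefore assume that $i<j$. Lemma~\ref{lem:bracket}(iii) gives
\[
 D\!\left(\frac t2+i\right)=T_{j-i}\!\left(\frac t2+i\right)\,\frac{\prod_{h=-i}^{j}(t/2-h)}{\prod_{h=i}^{j-1}V(t/2+h)} .
\]
Since $s_2=t-1$, we have
\[
 V(t/2+h)=-(t/2-h-1)(s_1-t/2-h)(s_3-t/2-h).
\]
The factors $t/2-h-1$ cancel against the numerator, leaving
\[
 D\!\left(\frac t2+i\right)=\pm\,T_{j-i}\!\left(\frac t2+i\right)\,\frac{\prod_{h=-i}^{i}(t/2-h)}{\prod_{h=i}^{j-1}(s_1-t/2-h)(s_3-t/2-h)} .
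\]
The value of $T_{j-i}$ lies in $\ZZ[1/2]$, and the numerator contains the factor $t/2$. By~\eqref{eq:ends}, the denominator divides $\Pi$ in $\ZZ[1/2]$. This proves~\eqref{eq:claim}.

Multiplying~\eqref{eq:difference} by $d\,\Pi$ now shows that $(\delta-2)!\,\Pi\in td\,\ZZ[1/2]$. As $td$ is odd, the theorem follows.
\end{proof}

\subsection{Level algebras}
We recall the conjecture of Migliore, Mir\'o-Roig, and Nagel~\cite[Conjecture~6.8]{MMN}, in the form given in~\cite[Conjecture~7.5]{CN}. Let
\[
 I=(x^{\alpha+t},y^{\beta+t},z^{\gamma+t},x^\alpha y^\beta z^\gamma),
\]
where $n=(\alpha+\beta+\gamma)/3$ is an integer, $0<\alpha\le\beta\le\gamma\le2n$, and $t\ge n$. These conditions say that the sextuple is hexagonal, with $d=t+2n$, $M=t-n$, and $B=2n-\beta$.

\begin{conjecture}\label{con:mmn}
In characteristic zero, $R/I$ fails the weak Lefschetz property exactly in the following cases:
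\begin{enumerate}
\item[(i)] $t$ is even, $n$ is odd, and two of $\alpha,\beta,\gamma$ coincide; or
\item[(ii)] $(\alpha,\beta,\gamma,t)$ is $(2,9,13,9)$ or $(3,7,14,9)$.
\end{enumerate}
\end{conjecture}

The listed algebras are known to fail the property~\cite{MMN}. For odd $t$, any failure must satisfy the following conditions.

\begin{corollary}\label{cor:level}
Suppose that $t$ is odd and that $R/I$ fails the weak Lefschetz property in characteristic zero.
\begin{enumerate}
\item[(i)] If $\xi\le\eta$ are any two of the three exponents $\alpha,\beta,\gamma$, then $\eta-\xi\ge2$ and
\[
 t(t+2n)\quad\text{divides}\quad(\eta-\xi-2)!\prod_{\xi<j<\eta}\bigl(t^2-4(j-n)^2\bigr).
\]
\item[(ii)] Put $\rho=\min\{n-\alpha,\ \gamma-n\}$. Then $\rho\ge2$, and $t$ divides $\bigl((\rho-1)!\bigr)^3$.
\end{enumerate}
\end{corollary}
\begin{proof}
Permute the variables so that the third exponent $3n-\xi-\eta$ belongs to $y$, and apply Theorem~\ref{thm:divisibility}. The two factors with index $h$ become $t-2(\xi+1+h-n)$ and $t+2(\eta-1-h-n)$. This gives (i).

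Reducing (i) modulo the odd number $t$ shows that $t$ divides
\[
 (\eta-\xi-2)!\prod_{\xi<j<\eta}(j-n)^2 .
\]
If $\beta\le n$, then $\rho=n-\alpha$, and we take $(\xi,\eta)=(\alpha,\beta)$. Otherwise $\rho=\gamma-n$, and we take $(\xi,\eta)=(\beta,\gamma)$. In both cases $2\le\eta-\xi\le\rho$, and the numbers $|j-n|$ are distinct elements of $\{1,\dots,\rho-1\}$. This gives (ii).
\end{proof}

\begin{corollary}\label{cor:mmn}
Conjecture~\ref{con:mmn} holds whenever $t$ is prime. It also holds whenever $t$ is odd and has a prime factor that is at least $(\gamma-\alpha)/2$.

Moreover, for each value of $\gamma-\alpha$ there are only finitely many quadruples $(\alpha,\beta,\gamma,t)$ with $t$ odd for which $R/I$ fails the weak Lefschetz property in characteristic zero.
\end{corollary}
\begin{proof}
By Corollary~\ref{cor:level}(ii), at a failure with $t$ odd every prime factor of $t$ is smaller than $\rho$. Since $\rho<n\le t$ and $\rho\le(\gamma-\alpha)/2$, the first two claims follow for odd $t$. If $t=2$, then either $n=2$ or $n=1$. In the first case $M=0$, and the property holds by Lemma~\ref{lem:hankel}. In the second case $I=(x^3,y^3,z^3,xyz)$, which is one of the listed failures.

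For the last claim, $\gamma-\alpha$ bounds $\rho$, which bounds $t$, and $\gamma\le2n\le2t$.
\end{proof}

\begin{example}
Both exceptional quadruples have $n=8$, $t=9$, and $\rho=5$. For the pair $(\xi,\eta)=(9,13)$ or $(3,7)$, Corollary~\ref{cor:level}(i) asserts that $9\cdot25$ divides
\[
 2!\,(81-16)(81-36)(81-64)=2\cdot3^2\cdot5^2\cdot13\cdot17 .
\]
So these two algebras meet the condition with no power of $3$ or $5$ to spare. They also show that the weak Lefschetz property, which always holds here when $t$ is an odd prime, can fail when $t$ is the square of one.
\end{example}

\begin{remark}
The results of this section do not settle Conjecture~\ref{con:mmn} for the odd $t$ that satisfy the conditions of Corollary~\ref{cor:level}. Nor do they apply to even $t>2$, because the two leading terms in Step~1 of the proof of Theorem~\ref{thm:divisibility} then cancel.
\end{remark}

\end{document}
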